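\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Minimal acceleration and conjugacy to monotonic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

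\begin{document}

\begin{abstract}
Answering a question of Avila, Xia and Xu proved that an analytic one-frequency $\SL(2,\R)$ cocycle of degree $d\ne0$ has acceleration $|d|$ exactly when some iterate is conjugate to a monotonic cocycle. We show that no iterate is needed: the cocycle itself is analytically conjugate to a monotonic one. We extend this characterization to every ergodic translation of a torus of any dimension, where minimal acceleration is replaced by equality, on an open set, in the degree bound for the complexified Lyapunov exponent.

For this purpose we extend Avila's regularity theorem to any number of frequencies, with no arithmetic condition: an analytic $\SL(2,\C)$ cocycle whose complexified Lyapunov exponent is positive and locally affine is uniformly hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge1$, and let $Tx=x+\alpha$ be a translation of $\T^k=\R^k/\Z^k$. We call $\alpha$ \emph{ergodic} if $1,\alpha_1,\dots,\alpha_k$ are linearly independent over $\mathbb Q$. The cocycle $(\alpha,A)$ associated with $A:\T^k\to\SL(2,\C)$ has iterates
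\[
A_n(x)=A(T^{n-1}x)\cdots A(x),\qquad A_{-n}(x)=A_n(T^{-n}x)^{-1}.
\]
When $A$ extends holomorphically to $|\Im z|<h$, its complexified Lyapunov exponent is the convex function
\[
L(y)=\lim_{n\to\infty}\frac1n\int_{\T^k}\log\|A_n(x+iy)\|\,dx,\qquad y\in\R^k,\ |y|<h.
\]
For $k=1$, the \emph{acceleration} is $\omega(\alpha,A)=L'(0^+)/2\pi$. Avila's global theory rests on two facts about irrational frequencies \cite[Theorems~5 and~6]{Av15}. The first is quantization: $\omega$ is an integer. The second is the regularity theorem: if $L$ is positive and affine near $0$, then the cocycle is uniformly hyperbolic.

A continuous map $A:\T^k\to\SL(2,\R)$ is homotopic to $x\mapsto R_{\langle d,x\rangle}$ for a unique $d=\deg A\in\Z^k$, where
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R_\theta=e^{2\pi\theta J}.
\]
Given a direction $w\in\R^k$, put $Q_A=-A^TJ\,\partial_wA$. This matrix is symmetric, and $\partial_w\arg(Av)=v^TQ_Av/\|Av\|^2$ for $v\in\R^2\setminus\{0\}$. For a gauge $B:\T^k\to\SL(2,\R)$, we write $A^B=(B\circ T)AB^{-1}$.

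\begin{definition}[\cite{AK15}]
A map $A\in C^1(\T^k,\SL(2,\R))$ is \emph{monotonic} if, for some $w$, the matrix $Q_A$ is everywhere positive definite. The cocycle $(\alpha,A)$ is \emph{premonotonic} if $(B\circ T^N)A_NB^{-1}$ is monotonic for some $N\ge1$ and some $C^1$ gauge $B$.
\end{definition}

Avila and Krikorian \cite{AK15} introduced these classes for all $k$. They proved, among other things, that the Lyapunov exponent is analytic along analytic families of premonotonic cocycles, and that the projective action over an ergodic translation is minimal. For $k=1$, Avila \cite{Av15} asked whether $\omega\ge|d|$, and whether equality in nonzero degree characterizes premonotonicity. Xia and Xu \cite[Proposition~2.2 and Theorem~1.2]{XX26} answered both questions affirmatively. Their gauge makes all sufficiently long iterates monotonic, with a threshold depending on the cocycle. For the first iterate they obtain a gauge on the fourfold cover of the circle. We show that the first iterate can be made monotonic on the circle itself.

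\begin{theorem}\label{thm:one}
Let $\alpha\in\R\setminus\mathbb Q$, and let $A\in C^\omega(\T,\SL(2,\R))$ have degree $d\ne0$. Then
\[
\omega(\alpha,A)=|d|\quad\Longleftrightarrow\quad
A^B\text{ is monotonic for some }B\in C^\omega(\T,\SL(2,\R)).
\]
\end{theorem}

Thus the cocycles of minimal acceleration are exactly the analytic conjugates of monotonic loops, a class defined by a pointwise inequality that does not involve $\alpha$.

For several frequencies we express minimality through the excess
\[
\EE_A(y)=L(y)-L(0)-2\pi|\langle d,y\rangle|,\qquad |y|<h,
\]
which is considered for $k=1$ in \cite[Section~9]{XX26}. It is nonnegative (Proposition~\ref{prop:bound}). When $k=1$, convexity and quantization show that $\omega=|d|$ if and only if $\EE_A$ vanishes on an open interval. Theorem~\ref{thm:one} is therefore the case $k=1$ of our main result.

\begin{theorem}\label{thm:main}
Let $k\ge1$, let $\alpha\in\R^k$ be ergodic, and let $A\in C^\omega(\T^k,\SL(2,\R))$ have degree $d\ne0$. The following are equivalent:
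\begin{enumerate}
\item $\EE_A$ vanishes on a nonempty open set;
\item $(\alpha,A)$ is premonotonic;
\item $A^B$ is monotonic for some $B\in C^\omega(\T^k,\SL(2,\R))$.
\end{enumerate}
\end{theorem}

The proof requires the regularity theorem for several frequencies. This statement does not involve the degree or the real structure.

\begin{theorem}\label{thm:reg}
Let $\alpha\in\R^k$ be ergodic, let $\Omega\subset\R^k$ be open, and let $A:\T^k+i\Omega\to\SL(2,\C)$ be holomorphic. If $L$ is affine and positive on $\Omega$, then $(\alpha,A(\cdot+iy))$ is uniformly hyperbolic for every $y\in\Omega$.
\end{theorem}

Avila, Jitomirskaya, and Sadel \cite{AJS14} extended the case $k=1$ to matrices of any size. Parts of the one-frequency theory fail for $k\ge2$: Duarte and Klein \cite{DK17} found topological obstructions to the genericity of dominated splittings. Continuity of the Lyapunov exponent for arbitrary frequency vectors is due to Bourgain \cite{Bou05}.

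For $k\ge2$, the removal of the iterate does not require analyticity.

\begin{proposition}\label{prop:smooth}
Let $k\ge2$, $\alpha\in\R^k$, and $A\in C^1(\T^k,\SL(2,\R))$. If $(\alpha,A)$ is premonotonic, then $A^B$ is monotonic for some analytic gauge $B$.
\end{proposition}

We do not decide whether this proposition holds for nonanalytic cocycles when $k=1$. Nor do we decide whether, for $k\ge2$, a single zero $y$ of $\EE_A$ with $\langle d,y\rangle\ne0$ suffices in Theorem~\ref{thm:main}.

\subsection*{Main ideas of the proof}
If $L$ is affine, the Riesz mass of $\frac1n\log\|A_n\|$ is bounded by the error in the $n$-step approximation of $L$. We bound the error at a later scale by a power greater than one of this mass. The difficulty is to control all later scales at once. This is possible for every $\alpha$ because the Fourier modes of size at most $K$ resonate at only $O(\log K)$ dyadic scales. Iterating, we find that the error is $O(1/n)$, and this makes the Oseledets directions meromorphic. As in \cite{AJS14}, minimality of $T$ then gives a continuous splitting.

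Under condition~(1), we thus have a hyperbolic splitting at a complex height. We use it and its complex conjugate to attach two disks to a complex annulus around the real circle, obtaining a vector bundle on the Riemann sphere. The degree forces certain determinants to have as many real zeros as the argument principle allows. This count, a strip version of the one for trigonometric polynomials in \cite[Appendix~A]{XX26}, shows that the bundle is trivial and that long iterates are monotonic in its trivialization. In particular, we obtain a second proof of the theorem of Xia and Xu, which treats zero and positive exponent together.

It remains to remove the iterate. For $k\ge2$, a perturbation theorem of Avila, Bochi, and Damanik \cite{ABD09} provides a positive connection that integrates to a gauge on the torus. For $k=1$, we show that the trivialization already works for the first iterate when the strip of hyperbolicity is wide. Renormalization, in the sense of \cite{AK06}, makes the strip wide. Finally we return to the original circle through two towers, cut at a point where the renormalized matrix has finite order.

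\subsection*{Organization of the paper}
Section~\ref{sec:pre} contains preliminaries and the implication $(2)\Rightarrow(1)$. Section~\ref{sec:reg} proves Theorem~\ref{thm:reg}, and Section~\ref{sec:glue} proves $(1)\Rightarrow(2)$. The iterate is removed in Section~\ref{sec:multi} for $k\ge2$, and in Sections~\ref{sec:ren}--\ref{sec:return} for $k=1$.

\section{Connections and the degree lower bound}\label{sec:pre}

We write $\wind f\in\Z^k$ for the vector of winding numbers of a nonvanishing function on $\T^k+iy$. If $f$ is holomorphic, the Cauchy--Riemann equations give
\begin{equation}\label{eq:slope}
\nabla_y\int_{\T^k}\log|f(x+iy)|\,dx=-2\pi\wind f.
\end{equation}

\subsection{Smoothing a gauge}
Fix $w$. For a field $H$ of real symmetric matrices, set
\[
\FF H=Q_A+A^T(H\circ T)A.
\]
Following \cite{XX26}, we call $H$ a \emph{positive connection} if $\FF H-H>0$; this is the signedness condition of \cite{Av15}. The product rule $Q_{AB}=Q_B+B^TQ_AB$ gives
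\begin{equation}\label{eq:gauge}
\FF Q_B=Q_{(B\circ T)A},\qquad \FF Q_B-Q_B=B^TQ_{A^B}B.
\end{equation}
Also, $Q_B=H$ is equivalent to $\partial_wB=BJH$.

\begin{lemma}\label{lem:smoothing}
Let $A$ be $C^1$, and let $B$ be a continuous gauge with $\partial_wB\in L^\infty$. If $Q_{A^B}\ge cI$ almost everywhere for some $c>0$, then $A$ is conjugate to a monotonic map by an analytic gauge.
\end{lemma}
\begin{proof}
Let $\kappa_j$ be the Fej\'er kernels. For continuous $f$ and bounded $g$, the difference $f\,(\kappa_j*g)-\kappa_j*(fg)$ tends to zero uniformly. Hence $P_j=\kappa_j*B$ satisfies $\det P_j\to1$ and $\partial_w\det P_j\to0$ uniformly. The analytic gauges $B_j=P_j/\sqrt{\det P_j}$ therefore satisfy $Q_{B_j}=\kappa_j*Q_B+o(1)$, and
\[
\FF Q_{B_j}-Q_{B_j}=\kappa_j*(\FF Q_B-Q_B)+o(1)
\]
uniformly. Since $\kappa_j\ge0$, the conclusion follows from \eqref{eq:gauge}.
\end{proof}

\subsection{The lower bound}
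The next proof is that of \cite{XX26}, written for several variables.

\begin{proposition}\label{prop:bound}
For $A\in C^\omega(\T^k,\SL(2,\R))$ we have $\EE_A\ge0$. If $(\alpha,A)$ is premonotonic, then $\EE_A$ vanishes on a nonempty open set.
\end{proposition}
\begin{proof}
Conjugation by $\frac1{\sqrt2}\left(\begin{smallmatrix}1&-i\\1&i\end{smallmatrix}\right)$ takes $\SL(2,\R)$ to $\SU(1,1)$. In these coordinates the upper-left entry $a_n$ of $A_n$ satisfies $|a_n|\le\|A_n\|$ everywhere. On $\T^k$ it also satisfies $\|A_n\|\le2|a_n|$ and $\wind a_n=-nd$. By \eqref{eq:slope}, the convex function $y\mapsto\int\log|a_n(x+iy)|\,dx$ has gradient $2\pi nd$ at $0$. Thus $L(y)\ge L(0)+2\pi\langle d,y\rangle$. Since $L$ is even, $\EE_A\ge0$.

Suppose that $D=(B\circ T^N)A_NB^{-1}$ is monotonic in the direction $w$. We may take $B$ analytic. Let $(a,b)$ be the upper row of $D$ in the above coordinates, and let $D$ act on the slope $\zeta$ of $(1,\zeta)^T$. For $|\zeta|=1$ we have $\partial_w\arg(D\cdot\zeta)>0$. By the Cauchy--Riemann equations, $D(x+iy)$ maps the closed unit disk into the open one for all $y$ in a small truncated open convex cone around $w$. There the cocycle has a holomorphic unstable section $(1,m)^T$ with $|m|<1$. Since $|b|<|a|$, its multiplier $a+bm$ has winding vector $-Nd$. By \eqref{eq:slope}, $\nabla L=2\pi d$ on the cone. Continuity at the vertex gives $L(y)=L(0)+2\pi\langle d,y\rangle$ there, so $\EE_A=0$ on the cone.
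\end{proof}

\section{Regularity and uniform hyperbolicity}\label{sec:reg}

In this section we prove Theorem~\ref{thm:reg}. After a translation, it suffices to treat $y=0$, with $\{|y|\le3r\}\subset\Omega$. Put $U_\rho=\T^k+i\{|y|<\rho\}$, and fix $\eps>0$ with $L(y)\ge100\eps$ for $|y|\le3r$. \emph{Throughout the section, the scales $n,N,N'$ are powers of two.} Constants $C$ do not depend on the scales, and $|X|$ denotes the Lebesgue measure of $X$.

Since $L$ is affine, the functions
\[
v_n(z)=\frac1n\log\|A_n(z)\|-L(\Im z)
\]
are plurisubharmonic. On $U_{3r}$ they satisfy $|v_n|\le C$ and $|v_n\circ T-v_n|\le C/n$. The mean of $v_n$ over $\T^k+iy$ decreases to zero, uniformly in $y$ by Dini's theorem. Subadditivity and unique ergodicity then give $\sup_{U_{3r}}v_n\to0$. Hence $\int_{\T^k}|v_n(x+iy)|\,dx\to0$ uniformly. Let $n_0$ be a large scale, with $v_n\le\eps$ for $n\ge n_0$. Define
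\[
E_n(\rho)=\int_{U_\rho}v_n,\qquad \mu_n=\Delta v_n\ge0.
\]
Integrating $\mu_n$ against a cutoff function of $y$ gives
\begin{equation}\label{eq:mass}
\mu_n(U_{\rho'})\le C(\rho-\rho')^{-2}E_n(\rho),\qquad \rho'<\rho\le3r.
\end{equation}

\subsection{The exceptional set}
Let $u(z),s(z)$ be the Oseledets unstable and stable directions, defined almost everywhere on each torus. The function $g_N=\log\|A_N\|-\log\|A_N|_u\|$ satisfies
\begin{equation}\label{eq:gN}
0\le g_N\le CN,\qquad \int_{U_\rho}g_N=NE_N(\rho).
\end{equation}
Let $X_n$ be the set where $v_N<-4\eps$ for some $N\ge n$. Let $X_n^-$ be the corresponding set for the inverse cocycle, that is, for the functions $v_N\circ T^{-N}$. Put $Y_n=X_n\cup X_n^-\cup T^nX_n$.

The following angle estimate is of the kind underlying the avalanche principle \cite{GS01}.

\begin{lemma}\label{lem:angle}
For $n\ge n_0$ and every $N$, we have $g_N\le Cn$ almost everywhere outside $Y_n$.
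\end{lemma}
\begin{proof}
We may assume $N\ge n$. Measure the distance between lines by the absolute value of the determinant of their unit vectors. Let $s_N$ and $u_N$ be the most contracted directions of $A_N(z)$ and $A_{-N}(z)$. For a unit vector $\xi$ we have $\|A_N(z)\xi\|\ge\|A_N(z)\|\dist(\xi,s_N)$. Taking $\xi\in s_{2N}$, we get for $z\notin Y_n$
\[
\dist(s_N,s_{2N})\le\frac{\|A_N(T^Nz)\|}{\|A_N(z)\|\,\|A_{2N}(z)\|}\le e^{-N(2L-13\eps)}\le e^{-100\eps N}.
\]
The same bound holds for the directions $u_N$, which converge to $u$. Put $\sigma=\|A_n(z)\|$ and $\tau=\|A_{-n}(z)\|$. The singular value decompositions give
\[
e^{2n(L-4\eps)}\le\|A_{2n}(T^{-n}z)\|\le\sigma\tau\dist(u_n,s_n)+\frac\sigma\tau+\frac\tau\sigma+1.
\]
As $\sigma,\tau\in[e^{n(L-4\eps)},e^{n(L+\eps)}]$, we obtain $\dist(u_n,s_n)\ge\frac12e^{-10\eps n}$ if $n_0$ is large. Hence $e^{-g_N}\ge\dist(u,s_N)\ge\frac14e^{-10\eps n}$.
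\end{proof}

The set $Y_n$ is a union over infinitely many scales. The next lemma reduces it to logarithmically many.

\begin{lemma}\label{lem:chain}
For $\rho\le2r$, every scale $n$, and every $K\ge2$,
\[
|Y_n\cap U_\rho|\le C\log K\,\sup_{N\ge n}\bigl|\{v_N<-3\eps\}\cap U_\rho\bigr|+\frac CK.
\]
\end{lemma}
\begin{proof}
By symmetry and translation invariance, it suffices to bound $|X_n\cap U_\rho|$. For $m\in\Z^k\setminus\{0\}$, let $|m|$ be the maximum norm and put $\tau_m=\dist(\langle m,\alpha\rangle,\Z)>0$. Call a scale $N$ \emph{$K$-resonant} if
\[
K^{-k-1}\le N\tau_m\le K^{k+1}\quad\text{for some }0<|m|\le K.
\]

\medskip\noindent{\it Step 1. There are at most $C\log K$ resonant scales.}
Put $P=2k\,k!\,K^k$. Suppose that $0<|m_i|\le K$ for $1\le i\le k+1$, with $\tau_{m_1}<1/P$ and $\tau_{m_{i+1}}<\tau_{m_i}/P$. Cramer's rule gives a nontrivial integer relation $\sum c_im_i=0$ with $|c_i|\le k!K^k$. If $c_i$ is its first nonzero coefficient, then $|c_i|\tau_{m_i}<1/2$, and so
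\[
\tau_{m_i}\le\tau_{c_im_i}\le\sum_{j>i}|c_j|\tau_{m_j}\le\tfrac12\tau_{m_i}.
\]
This is impossible. The numbers $\tau_m$, $0<|m|\le K$, are therefore covered by $k+1$ intervals of the form $[\tau/P,\tau]$. Each interval accounts for $O(\log K)$ resonant scales.

\medskip\noindent{\it Step 2. Comparison of nonresonant scales.}
For $N\le N'$, subadditivity gives
\[
v_{N'}\le v_N+\Gamma_{N,N'},\qquad \Gamma_{N,N'}=\frac N{N'}\sum_{0\le j<N'/N}v_N\circ T^{jN}-v_N.
\]
We claim that if no scale in $[N,N']$ is $K$-resonant, then
\begin{equation}\label{eq:Gamma}
\|\Gamma_{N,N'}\|_{L^2(U_{2r})}\le C/K.
\end{equation}
Take Fourier coefficients in $x$. The zeroth coefficient of $\Gamma_{N,N'}$ vanishes, and for $m\ne0$,
\[
|\widehat\Gamma_{N,N'}(m,y)|\le\min\{2,2\pi N'\tau_m\}\,|\widehat v_N(m,y)|,\qquad
|\widehat v_N(m,y)|\le C\min\Bigl\{1,\frac1{N\tau_m}\Bigr\}.
\]
For $0<|m|\le K$, either $N'\tau_m<K^{-k-1}$ or $N\tau_m>K^{k+1}$. These coefficients are thus $O(K^{-k-1})$. The $v_N$ are subharmonic and uniformly bounded on $U_{3r}$, so Caccioppoli's inequality gives $\|\nabla v_N\|_{L^2(U_{2r})}\le C$. Hence the modes $|m|>K$ contribute at most $C/K$. This proves \eqref{eq:Gamma}.

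\medskip\noindent{\it Step 3. Chaining.}
Fix a scale $N_*\ge n$ and consider only scales in $[n,N_*]$. Put $K_j=2^jK$. Let $\Sigma_j$ consist of $N_*$ and of the scales $N$ such that $N$ or $2N$ is $K_j$-resonant. These sets increase, have at most $C\log K_j$ elements, and eventually contain all the scales considered. Let $\pi_jN$ be the least element of $\Sigma_j$ that is at least $N$. Then $\pi_j\pi_{j+1}=\pi_j$. If $N<\pi_jN$, no scale in $[N,\pi_jN]$ is $K_j$-resonant; if $N=\pi_jN$, then $\Gamma_{N,\pi_jN}=0$. Telescoping gives
\[
v_N\ge v_{\pi_0N}-\Gamma,\qquad \Gamma=\sum_{j\ge0}\ \max_{N'\in\Sigma_{j+1}}|\Gamma_{N',\pi_jN'}|.
\]
By \eqref{eq:Gamma},
\[
\|\Gamma\|_{L^2(U_{2r})}\le C\sum_{j\ge0}\frac{\sqrt{\log K_{j+1}}}{K_j}\le\frac{C\sqrt{\log K}}K.
\]
Thus $|\{\Gamma>\eps\}\cap U_{2r}|\le C/K$. Where $\Gamma\le\eps$, the inequality $v_N<-4\eps$ implies $v_{\pi_0N}<-3\eps$. Summing over $\Sigma_0$ and letting $N_*\to\infty$ completes the proof.
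\end{proof}

\subsection{A rate of convergence}

\begin{lemma}\label{lem:rate}
There is $c>0$ such that $E_n(r)\le n^{-c}$ for all large $n$.
\end{lemma}
\begin{proof}
Set
\[
p=1+\frac1{2k},\qquad \kappa=\frac{1+p}2,\qquad \rho_j=r(1+2^{-j}),\qquad \delta_j=\delta_0^{\kappa^j},
\]
where $\delta_0>0$ is small in terms of the constants $C$ below. We construct increasing scales $n_j$ with
\begin{equation}\label{eq:induct}
E_{n_j}(\rho_{2j})\le\delta_j.
\end{equation}
Write the Riesz decomposition on $U_{\rho_1}$ as
\[
v_N=h_N-\int_{U_{\rho_1}}\mathcal G(\cdot,\zeta)\,d\mu_N(\zeta).
\]
Here $h_N$ is the Poisson integral of the boundary values, and the Green function satisfies $0\le\mathcal G(z,\zeta)\le C\dist(z,\zeta)^{1-2k}$. In particular, $\|\mathcal G(\cdot,\zeta)\|_{L^p}\le C$. The boundary values tend to zero in $L^1$. Enlarging $n_0$, we may therefore assume that $|h_N|\le\eps$ on $U_{\rho_2}$ for $N\ge n_0$, and that \eqref{eq:induct} holds for $j=0$.

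Suppose that \eqref{eq:induct} holds for all $j\le l$, and let $N\ge n_l$. Since $E_N\le E_{n_j}$, \eqref{eq:mass} gives
\[
\mu_N(U_{\rho_{2j+1}})\le C^{j+1}\delta_j,\qquad 0\le j\le l.
\]
For $j<l$, the shell $U_{\rho_{2j+1}}\setminus U_{\rho_{2j+3}}$ lies at distance at least $2^{-2j-4}r$ from $U_{\rho_{2l+2}}$. On the latter set, these shells contribute at most $\sum_jC^{j+1}\delta_j\le\eps$ to the Green potential. The remaining part of the potential has $L^p$ norm at most $C^{l+1}\delta_l$. Hence
\[
\bigl|\{v_N<-3\eps\}\cap U_{\rho_{2l+2}}\bigr|\le C^{l+1}\delta_l^p,\qquad N\ge n_l.
\]
Apply Lemma~\ref{lem:chain} with $K=\delta_l^{-p}$, and then Lemma~\ref{lem:angle} and \eqref{eq:gN}. We obtain
\[
E_N(\rho_{2l+2})\le\frac{Cn_l}N+C^{l+1}\delta_l^p\log\frac1{\delta_l}.
\]
For small $\delta_0$, the last term is at most $\delta_{l+1}/2$ for every $l$. So \eqref{eq:induct} holds for a scale $n_{l+1}$ with $n_l<n_{l+1}\le Cn_l/\delta_{l+1}$.

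It follows that $\log n_{l+1}=O(\kappa^l)$. For $n_l\le n<n_{l+1}$ we conclude that $E_n(r)\le\delta_l\le n^{-c}$.
\end{proof}

\subsection{Meromorphic invariant directions}
We recall a standard fact about potentials.

\begin{lemma}\label{lem:potential}
Let $V'\Subset V$ be concentric balls in $\C^k$, and let $v$ be a continuous plurisubharmonic function on $V$ with $\Delta v(V)\le M$. Then $v=\Re f+\varphi$ on $V'$, where $f$ is holomorphic, $\varphi\le CM$, and $\|\varphi\|_{L^p(V')}\le C_pM$ for every $p<\infty$.
\end{lemma}
\begin{proof}
We may take $M=1$, and we shrink the ball slightly at each step. Write $v=h+\psi$, with $h$ harmonic and $\psi$ the Newtonian potential of $\Delta v$, so that $\|\psi\|_{L^1}\le C$. The coefficients of $\partial\bar\partial v$ are measures dominated by $\Delta v$. Those of $\partial\bar\partial h$ are therefore bounded as distributions, and since they are harmonic, they are bounded with all derivatives. The local $\partial\bar\partial$-lemma gives a real function $h_1$ with $\partial\bar\partial h_1=\partial\bar\partial h$ and $|h_1|\le C$. Then $\varphi=\psi+h_1$ is plurisubharmonic and $v-\varphi$ is pluriharmonic. An $L^1$-bounded family of plurisubharmonic functions is locally bounded above and bounded in every $L^p_{\rm loc}$ \cite[Section~4.1]{Hor94}.
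\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By Lemma~\ref{lem:rate} and \eqref{eq:mass}, $\mu_N(U_{r/2})\le CN^{-c}$. Apply Lemma~\ref{lem:potential} to $v_N$ on finitely many balls covering $\overline U_{r/3}$. The harmonic parts tend to zero in $L^1$, hence locally uniformly. Taking $p$ large gives $|\{v_N<-4\eps\}\cap U_{r/3}|\le CN^{-2}$. Summing over $N\ge n$, we get $|Y_n\cap U_{r/3}|\le Cn^{-2}$. Now use Lemma~\ref{lem:angle} at the first scale $n\ge n_0$ for which $z\notin Y_n$:
\[
NE_N(r/3)=\int_{U_{r/3}}g_N\le Cn_0+C\sum_{n\ge n_0}n\,|Y_n\cap U_{r/3}|.
\]
The right side is finite and independent of $N$. By \eqref{eq:mass}, the measures $\Delta\log\|A_N\|=N\mu_N$ have bounded mass on $U_{r/4}$.

On a ball compactly contained in $U_{r/4}$, Lemma~\ref{lem:potential} gives holomorphic functions $f_N$ such that $\log\|e^{-f_N}A_N\|$ is bounded above and bounded in $L^1$. A subsequence of $e^{-f_N}A_N$ converges to a holomorphic matrix function that is not identically zero. Almost everywhere its kernel contains $s$, because $\|A_N|_s\|/\|A_N\|\to0$. Thus $s$ agrees almost everywhere on $U_{r/4}$ with a meromorphic map to $\C\mathbb P^1$. By considering the inverse cocycle, so does $u$.

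The indeterminacy sets of $u$ and $s$ are $T$-invariant proper analytic subsets. A nonempty closed invariant set contains a torus $\T^k+iy$, and no proper analytic subset contains such a torus. Hence $u$ and $s$ are holomorphic. The same argument shows that $\{u=s\}$ is empty. By continuity, the mean of $\log\|A|_u\|$ equals $L(y)>0$ on every torus in $U_{r/4}$. Unique ergodicity now gives uniform hyperbolicity.
\end{proof}

\section{A periodic gauge from the hyperbolic splitting}\label{sec:glue}

\subsection{Diagonalization}
For $k\ge2$, an invariant line bundle could have a nonzero Chern class. An integral slope excludes this.

\begin{lemma}\label{lem:frame}
In Theorem~\ref{thm:reg}, suppose that $\nabla L=2\pi d$ with $d\in\Z^k$, and let $y\in\Omega$. Near $\T^k+iy$ there are holomorphic maps $W$ into $\SL(2,\C)$ and $\lambda$ into $\C\setminus\{0\}$ such that
\begin{equation}\label{eq:diag}
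AW=(W\circ T)\diag(\lambda,\lambda^{-1}).
\end{equation}
Moreover, $\wind\lambda=-d$, and $\lambda_n=\prod_{j=0}^{n-1}\lambda\circ T^j$ tends to infinity uniformly.
\end{lemma}
\begin{proof}
Give the holomorphic line bundle $E^u\subset\C^2$ its induced metric and Chern connection, and put $f=\log\|A|_{E^u}\|$. Fix $j$. Let $\gamma_x$ be the circle in $\T^k+iy$ through $x+iy$ in the $j$th coordinate direction, and let $\chi(x)$ be its holonomy. If $\xi$ is a nonvanishing section along $\gamma_x$, extended holomorphically in $z_j$, then $\chi(x)=\exp(i\int_{\gamma_x}\partial_{y_j}\log\|\xi\|)$. Using the section $A\xi$ along $\gamma_{Tx}$, we find
\[
\chi(Tx)/\chi(x)=\exp\Bigl(i\int_{\gamma_x}\partial_{y_j}f\Bigr).
\]
Write $\chi(x)=\exp(2\pi i\langle c_j,x\rangle+i\psi(x))$ with $c_j\in\Z^k$ and $\psi$ continuous and periodic. Taking continuous logarithms and averaging over $x$ gives
\[
2\pi d_j=\partial_{y_j}L\in2\pi\bigl(\langle c_j,\alpha\rangle+\Z\bigr).
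\]
Since $\alpha$ is ergodic, $c_j=0$. Up to sign, the entries of the $c_j$ are the Chern numbers of $E^u$ on the coordinate $2$-tori. Thus $E^u$ is topologically trivial on $\T^k+iy$.

Approximate a nonvanishing continuous section by a trigonometric polynomial, and project it to $E^u$ along $E^s$. This gives the first column of $W$. The second column is the section of $E^s$ determined by $\det W=1$. Finally, \eqref{eq:slope} gives $\wind\lambda=-d$.
\end{proof}

\subsection{Extension to the sphere}
Write points as $(z,\theta)$, with $z\in\C/\Z$ and $\theta\in\T^{k-1}$; for $k=1$ there is no $\theta$. In this subsection, maps are jointly continuous and holomorphic in $z$. Put $F^*(z)=\overline{F(\bar z)}$, and call $F$ \emph{real} if $F^*=F$. Write $\wind_y$ for the winding number in $z$ along $\Im z=y$. If a real scalar function $F$ has no zeros at height $y>0$, the argument principle gives
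\begin{equation}\label{eq:count}
\#\{\text{zeros of $F$ in }|\Im z|<y\}=-2\wind_yF,
\end{equation}
with multiplicities. In particular, $\wind_yF\le0$.

We work under the following hypothesis, where $0<y_0<y_1$.
\begin{itemize}
\item[(H)] The map $A$ is real on $|\Im z|<y_1$, and its degree in $z$ is $d_1>0$. On $y_0<\Im z<y_1$, equation \eqref{eq:diag} holds with $\det W=1$, $\wind_y\lambda=-d_1$, and $\lambda_n\to\infty$ locally uniformly.
\end{itemize}
Let $\mathcal D=\{\Im z>y_0\}\cup\{i\infty\}$. This is a disk in the coordinate $e^{2\pi iz}$.

\begin{proposition}\label{prop:glue}
Under {\rm(H)}, there is a real $\SL(2,\C)$-valued map $G$ on $|\Im z|<y_1$ with the following property. For every $a\in\R^2\setminus\{0\}$ and every $\theta$, both components of
\[
(\phi_a,\psi_a)^T=W^{-1}Ga
\]
extend holomorphically to $\mathcal D$ and have no zeros there.
\end{proposition}
\begin{proof}
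Fix $\theta$. Glue the trivial bundle over $|\Im z|<y_1$ to trivial bundles over $\mathcal D$ and its mirror image, using $W$ and $W^*$. We obtain a bundle of rank two and degree zero on the sphere. Its sections are the holomorphic maps $v$ on $|\Im z|<y_1$ for which $W^{-1}v$ and $W^{-1}v^*$ extend to $\mathcal D$. By Riemann--Roch, they form a space of dimension at least two. This space is preserved by $v\mapsto v^*$, so the space $V_\theta$ of real sections has real dimension at least two.

Let $0\ne v\in V_\theta$ and write $W^{-1}v=(\phi,\psi)^T$. We claim that $\phi\psi$ has no zeros in $\mathcal D$ and that $v$ has no real zeros. Below, $n\to\infty$ along a sequence with $n\alpha\to0$ in $\T^k$.

Suppose that $\phi\equiv0$. Choose $b\in\R^2$ and a height $y\in(y_0,y_1)$ at which $\det(v,b)$ has no zeros. At this height,
\[
\det(A_nv,b)=\lambda_n^{-1}\bigl(\det(v,b)+o(1)\bigr).
\]
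This real function has winding number $nd_1+O(1)>0$, contrary to \eqref{eq:count}. Using $A_{-n}$, we exclude $\psi\equiv0$ in the same way.

Now take any height $y\in(y_0,y_1)$ at which $\phi\psi$ has no zeros, and let $\nu$ be the number of its zeros in $\mathcal D$ above that height. At height $y$,
\[
F_n(z):=\det\bigl(A_n(z,\theta)v(z),\,v(z+n\alpha_1)\bigr)=\lambda_n\bigl(\phi\psi+o(1)\bigr).
\]
By \eqref{eq:count}, $F_n$ has $2nd_1-2\nu$ zeros in $|\Im z|<y$. On the other hand, the line field $[v]:\T\to\R\mathbb P^1$ extends analytically through the zeros of $v$. The degrees of $A_n[v]$ and $[v](\cdot+n\alpha_1)$ differ by $2nd_1$, so these line fields agree at $2nd_1$ distinct points at least. Each such point is a zero of $F_n$. A real zero of $v$ would give a further zero or raise a multiplicity. Hence $\nu=0$ and $v$ has no real zeros. Since $y$ can be arbitrarily close to $y_0$, the claim follows.

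Consequently $v\mapsto v(0)$ is injective on $V_\theta$, and so is an isomorphism onto $\R^2$. Let $G(\cdot,\theta)$ have columns in $V_\theta$, with $G(0,\theta)=I$. Its determinant extends holomorphically to the sphere, and therefore equals $1$.

It remains to prove continuity in $\theta$. Fix $y\in(y_0,y_1)$ and put $\|v\|=\max_{|\Im z|\le y}\|v(z)\|$. By the maximum principle in $\mathcal D$, this norm controls $W^{-1}v$ and $v$ on compact subsets of their domains, uniformly in $\theta$. By Montel's theorem, the set of pairs $(\theta,v)$ with $v\in V_\theta$ and $\|v\|=1$ is compact. On this set $\|v(0)\|$ is bounded below. Hence the maps $G(\cdot,\theta)$ form a normal family, and their uniqueness gives continuity.
\end{proof}

Set $D=(G\circ T)^{-1}AG$ and $m_a=\psi_a/\phi_a$. For $a,b\in\R^2\setminus\{0\}$ and $n\ge1$, \eqref{eq:diag} gives
\begin{equation}\label{eq:cross}
\det(D_na,b)=\lambda_n\,\phi_a\,(\psi_b\circ T^n)\,\bigl(1-S_n^{a,b}\bigr),\qquad
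S_n^{a,b}=\lambda_n^{-2}\,\frac{m_a}{m_b\circ T^n}.
\end{equation}
The function $S_n^{a,b}$ has no zeros, and its winding number is $2nd_1$.

\begin{lemma}\label{lem:cross}
Let $y\in(y_0,y_1)$.
\begin{enumerate}
\item For all $n,a,b,\theta$, we have $\min_{\Im z=y}|S_n^{a,b}|\le1$.
\item Suppose that $|S_n^{a,b}|<1$ at height $y$ for all $a,b,\theta$. Then $Q_{D_n}>0$ for $w=(1,0,\dots,0)$, and $S_n^{a,b}\ne1$ on $y_0<\Im z\le y$.
\item The assumption in {\rm(2)} holds for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) failed, \eqref{eq:cross} would give $\wind_y\det(D_na,b)=nd_1>0$, contrary to \eqref{eq:count}. In (2), this winding number is $-nd_1$, so the determinant has exactly $2nd_1$ zeros in $|\Im z|<y$. The degree forces $2nd_1$ distinct real zeros. All the zeros are therefore real and simple. Since $b$ is arbitrary, the derivative of $\arg(D_na)$ never vanishes on the real circle, and it is positive because $d_1>0$. Part (3) follows from $\lambda_n\to\infty$ and compactness.
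\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{thm:main}]
Since $\EE_A$ is even and $d\ne0$, there is a ball $\Omega$ on which $\EE_A=0$ and $\langle d,y\rangle>0$. There $L$ is positive and affine, with gradient $2\pi d$. Choose $y_*\in\Omega$ proportional to an integer vector. After a change of coordinates in $\operatorname{GL}(k,\Z)$, we have $y_*=(\eta,0,\dots,0)$ with $\eta>0$, and $d_1>0$. Lemma~\ref{lem:frame} gives (H). By Lemma~\ref{lem:cross}, $Q_{D_n}>0$ for large $n$. Now apply Lemma~\ref{lem:smoothing} to $(n\alpha,A_n)$ and the gauge $G^{-1}$.
\end{proof}

\section{Removing the iterate for several frequencies}\label{sec:multi}

We use the following case of \cite[Theorem~1]{ABD09}. A continuous $\SL(2,\R)$ cocycle over an ergodic torus translation that is not uniformly hyperbolic is a uniform limit of cocycles continuously conjugate to $\SO(2,\R)$-valued ones. The averaging and interpolation of connections in the next proof are taken from \cite{XX26}.

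\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $(B\circ T^N)A_NB^{-1}$ be monotonic in the direction $w$. Then $d=\deg A\ne0$, since otherwise the argument of its first column would be a real function on $\T^k$ without critical points. Monotonicity is an open condition on $w$. After perturbing and rescaling $w$, and possibly reflecting the first coordinate, we may assume that $w=(1,\beta)$ with $\beta\in\R^{k-1}$ ergodic.

By \eqref{eq:gauge}, $\FF^NQ_B>Q_B$. Since $\FF$ is affine and preserves order, the fields
\[
H_0=\frac1N\sum_{j=0}^{N-1}\FF^jQ_B,\qquad H_s=(1-s)H_0+s\FF H_0\quad(0\le s\le1)
\]
are continuous positive connections. Consider the equations $\partial_wv=-JH_sv$ along the linear flow in the direction $w$. Multiplication by $A$ takes solutions for $H_1$ to solutions for $H_0$ along the translated orbit. Suppose that all these linear flows were uniformly hyperbolic. Their unstable line fields $\ell_s:\T^k\to\R\mathbb P^1$ would then be homotopic and satisfy $A\ell_1=\ell_0\circ T$. Comparing degrees gives $2d=0$, a contradiction.

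Fix $s$ for which the flow is not uniformly hyperbolic. Let $\Phi_\tau(\theta)$ be its fundamental solution along $\tau\mapsto(\tau,\theta+\tau\beta)$. The cocycle $(\beta,\Phi_1)$ on $\T^{k-1}$ has degree zero and is not uniformly hyperbolic. By the quoted theorem, it is approximated by continuous conjugates of cocycles $R_\psi$, with $\psi\in C(\T^{k-1},\R)$. Approximate $\psi$ in turn by a trigonometric polynomial whose mean lies in the dense group $\Z+\langle\Z^{k-1},\beta\rangle$. The resulting rotation cocycle is a coboundary. We thus find continuous maps $P$ into $\SL(2,\R)$ and $X$ into $\mathfrak{sl}(2,\R)$, with $\|X\|_\infty$ as small as we wish, such that
\[
\Phi_1(\theta)e^{X(\theta)}P(\theta)=P(\theta+\beta).
\]
The formula
\[
B_1(\tau,\theta+\tau\beta)^{-1}=\Phi_\tau(\theta)e^{\tau X(\theta)}P(\theta),\qquad 0\le\tau\le1,
\]
therefore defines a continuous gauge on $\T^k$. It satisfies $Q_{B_1}=H_s+J\Phi_\tau X\Phi_\tau^{-1}$ for $0<\tau<1$. For small $X$, the field $\FF Q_{B_1}-Q_{B_1}$ is uniformly positive. Equation \eqref{eq:gauge} and Lemma~\ref{lem:smoothing} complete the proof.
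\end{proof}

\section{Wide strips and renormalization}\label{sec:ren}

From now on $k=1$, $\alpha$ is irrational, and $d=\deg A>0$.

\subsection{Monotonicity of the first iterate}
We use Landau's theorem in the following form \cite{Hem79}: a holomorphic function $S$ on the unit disk that omits $0$ and $1$ satisfies
\begin{equation}\label{eq:landau}
|S'(0)/S(0)|\le C\bigl(1+\bigl|\log|S(0)|\bigr|\bigr)
\end{equation}
with an absolute constant $C$.

\begin{proposition}\label{prop:wide}
There is $Y_0=Y_0(d)\ge2$ with the following property. Suppose that {\rm(H)} holds with $y_1=y_0+Y+1$ and $Y\ge Y_0$, and that
\[
|\lambda'/\lambda|\le2\pi d+1,\qquad \bigl|\log|\lambda|\bigr|\le e^Y\qquad\text{on }y_0<\Im z<y_1.
\]
Then $D=(G\circ T)^{-1}AG$ satisfies $Q_D>0$ for $w=1$.
\end{proposition}
\begin{proof}
Constants in this proof depend only on $d$. Call $n\ge1$ \emph{good} if $|S_n^{a,b}|<1$ at height $y_0+Y$ for all $a,b$. By Lemma~\ref{lem:cross}, all large $n$ are good, and it suffices to show that $1$ is good. We use downward induction.

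The functions $\ell_a=m_a'/m_a$ are holomorphic in $\mathcal D$ and vanish at $i\infty$. If $a$ and $b$ are independent, then $\phi_a/\phi_b$ takes no real value, because $\phi_{a-cb}$ has no zeros for $c\in\R$. The same holds for $\psi_a/\psi_b$. The Schwarz--Pick lemma on disks of radius one gives, for all $a,b$,
\begin{equation}\label{eq:ab}
|\ell_a-\ell_b|\le4\qquad\text{for }\Im z\ge y_0+1.
\end{equation}

Fix $e\in\R^2\setminus\{0\}$ and put $P_n=\ell_e-\ell_e\circ T^n$. Suppose that $n$ is good. Then $S=S_n^{e,e}$ omits $0$ and $1$ on $y_0<\Im z<y_0+2$. The mean of $\log|S|$ at height $y_0+1$ equals that of $-2\log|\lambda_n|$, so its absolute value is at most $2ne^Y$. By \eqref{eq:landau} and Gronwall's inequality along this circle, both $\log|S|$ and $S'/S$ are $O(ne^Y)$ on it. So is $P_n=S'/S+2\lambda_n'/\lambda_n$. Since $P_n(i\infty)=0$, the Schwarz lemma gives
\begin{equation}\label{eq:Pn}
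|P_n(z)|\le Cne^Ye^{-2\pi(\Im z-y_0-1)}\le Cn\qquad\text{for }\Im z\ge y_0+Y/2.
\end{equation}

Now let $n\ge1$, and assume that every larger integer is good. We have $P_n=P_{2n+1}-P_{n+1}\circ T^n$. Apply \eqref{eq:Pn} to $2n+1$ and $n+1$, and use \eqref{eq:ab}. For every $S=S_n^{a,b}$ we obtain
\[
|S'/S|=\bigl|-2\lambda_n'/\lambda_n+\ell_a-\ell_b\circ T^n\bigr|\le Cn\qquad\text{for }y_0+Y/2\le\Im z\le y_0+Y.
\]
Thus $\log|S|$ oscillates by at most $Cn$ on each horizontal circle in this range. By Lemma~\ref{lem:cross}(1), its mean at height $y_0+Y/2$ is at most $Cn$. By \eqref{eq:slope}, the mean has slope $-4\pi nd$. Hence
\[
\log|S|\le2Cn-2\pi ndY<0
\]
at height $y_0+Y$, provided that $Y_0$ is large. So $n$ is good.
\end{proof}

\subsection{Renormalization}
We need normalizing maps as in \cite{AK06}, on almost the whole strip of analyticity.

\begin{lemma}\label{lem:normalize}
Let $P$ be a real holomorphic $\SL(2,\C)$-valued map on $\{z\in\C:|\Im z|<h\}$. Given $t>0$ and $0<h'<h$, there is a real holomorphic $\SL(2,\C)$-valued map $\NN$ on $|\Im z|<h'$ with $\NN(z+t)=P(z)\NN(z)$.
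\end{lemma}
\begin{proof}
The solutions of $v(z+t)=P(z)v(z)$ are the sections of a holomorphic vector bundle over an open annulus. This bundle is trivial \cite[Section~30]{For81}. Taking real and imaginary parts of a frame gives four real solutions that span $\R^2$ at each real point. By Sard's theorem, some real combination $v_1$ of them has no real zeros. Modulo $t$, its zeros in $|\Im z|\le h'$ form finitely many conjugate pairs. Dividing by factors $\sin(\pi(z-z_0)/t)\sin(\pi(z-\bar z_0)/t)$ removes them. By Cartan's Theorem~B, there is a solution $v_2$ on $|\Im z|<h'$ with $\det(v_1,v_2)=1$. Take $\NN=(v_1,\frac12(v_2+v_2^*))$.
\end{proof}

Let $p/q>\alpha>p'/q'$ be consecutive convergents with $3\le q<q'$, and set $t=p-q\alpha$ and $t'=q'\alpha-p'$. Then
\begin{equation}\label{eq:cf}
0<t'<t,\qquad q't+qt'=pq'-p'q=1,\qquad \dist(n\alpha,\Z)>t\quad(0<n<q).
\end{equation}

\begin{proposition}\label{prop:renorm}
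Suppose that $A$ is analytic and $\EE_A$ vanishes on an open interval. If $q$ is large, there is an analytic map $B_0:\R\to\SL(2,\R)$ such that
\begin{equation}\label{eq:pair}
B_0(x-t)A_q(x)B_0(x)^{-1}=I,\qquad B_0(x+t')A_{q'}(x)B_0(x)^{-1}=M(x),
\end{equation}
where $M$ is $t$-periodic and $Q_M>0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:frame}, there are $\eta,\sigma>0$ with $3\sigma<\eta<h-3\sigma$ such that \eqref{eq:diag} holds near the strip $|\Im z-\eta|\le3\sigma$. There $\lambda=e^\Lambda$, where $\Lambda(z)+2\pi idz$ is $1$-periodic. Constants below do not depend on $q$. Note that $q<q'<1/t$.

\medskip\noindent{\it Step 1. The renormalized cocycle.}
Apply Lemma~\ref{lem:normalize} to $P=A_{-q}$ with $h'=\eta+\sigma$, and define
\[
\widetilde A(z)=\NN(tz+t')^{-1}A_{q'}(tz)\NN(tz).
\]
The identity $A_{q'}(x+t)A_{-q}(x)=A_{-q}(x+t')A_{q'}(x)$ shows that $\widetilde A$ is $1$-periodic. If we lift $A$ to a map from $\R$ to the universal cover of $\SL(2,\R)$, the left side of this identity exceeds the right side by $(pq'-p'q)d=d$ full turns. Hence $\deg\widetilde A=d$. We regard $\widetilde A$ as a cocycle with frequency $t'/t$.

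\medskip\noindent{\it Step 2. A difference equation.}
Put $\Lambda_{q'}(z)=\sum_{j=0}^{q'-1}\Lambda(z+j\alpha)$ and $\Lambda_{-q}(z)=-\sum_{j=1}^q\Lambda(z-j\alpha)$. Then
\[
\Lambda_{-q}(z)=2\pi idqz+\sum_{m\in\Z}c_me^{2\pi im(z-i\eta)},\qquad |c_m|\le Ct^{-2}e^{-6\pi\sigma|m|}.
\]
Let $l_m$ be the integer nearest to $mt$, so that $|l_m/t|\le2|m|$. Define
\[
f(z)=\frac{\pi idq\,z(z-t)+c_0z}t+\sum_{m\ne0}c_m\,\frac{e^{2\pi im(z-i\eta)}-e^{2\pi il_m(z-i\eta)/t}}{e^{2\pi imt}-1}.
\]
For $|\Im z-\eta|\le\sigma$, the numerator in the sum has modulus at most $2\pi|z-i\eta|\,|m-l_m/t|\,e^{4\pi\sigma|m|}$. The denominator has modulus at least $4|mt-l_m|$. So the series converges on this strip, and
\[
f(z+t)-f(z)=\Lambda_{-q}(z),\qquad |f(z)|\le Ct^{-3}\quad\text{for }|\Re z|\le2.
\]

\medskip\noindent{\it Step 3. The renormalized splitting.}
By the difference equation, the frame
\[
\widetilde W(z)=\NN(tz)^{-1}W(tz)\diag\bigl(e^{f(tz)},e^{-f(tz)}\bigr)
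\]
is $1$-periodic. It diagonalizes $\widetilde A$, with multiplier
\[
\widetilde\lambda(z)=e^{\Theta(tz)},\qquad \Theta(z)=\Lambda_{q'}(z)+f(z)-f(z+t').
\]
The periodic part of $\Lambda$ cancels in the increment
\[
\Theta(z+t)-\Theta(z)=\Lambda_{q'}(z+t)-\Lambda_{q'}(z)+\Lambda_{-q}(z)-\Lambda_{-q}(z+t')=-2\pi id(q't+qt').
\]
By \eqref{eq:cf}, $g(z)=\Theta(tz)+2\pi idz$ is $1$-periodic, and so $\wind\widetilde\lambda=-d$. Both $g$ and $\log|\widetilde\lambda|$ are $O(t^{-3})$ on $|\Im z-\eta/t|\le\sigma/t$. Expanding $g$ in a Fourier series gives
\[
|g'|\le Ct^{-3}e^{-\pi\sigma/t}\qquad\text{on }|\Im z-\eta/t|<\sigma/2t.
\]
Finally, with $j=\lfloor nt'/t\rfloor$,
\[
\widetilde\lambda_n(z)=\lambda_{nq'+jq}(tz)\,e^{f(tz)-f(tz+nt'-jt)},
\]
which tends to infinity uniformly as $n\to\infty$.

For small $t$, Proposition~\ref{prop:wide} thus applies to $\widetilde A$, with $Y+1=\sigma/t$. Let $\widetilde G$ be the resulting map. Then $B_0(x)=(\NN(x)\widetilde G(x/t))^{-1}$ satisfies \eqref{eq:pair}.
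\end{proof}

\section{Return to the original frequency}\label{sec:return}

\begin{proposition}\label{prop:return}
Suppose that $A$ and $B_0$ are analytic and satisfy \eqref{eq:pair}, where $M$ is $t$-periodic and $Q_M>0$. Then $A^B$ is monotonic for some $B\in C^\omega(\T,\SL(2,\R))$.
\end{proposition}
\begin{proof}
\noindent{\it Step 1. Choose the cut.}
The loop $M$ has positive degree. The translation number of its lifted action on the circle of rays is continuous, and increases by at least one full turn over a period. At some point it is therefore congruent to $1/q$ modulo $1$. Since $q\ge3$, the matrix at that point is conjugate to $R_{1/q}$. After translating the variable, we may assume that
\[
E=M(0)=M(t)\quad\text{satisfies}\quad E^q=I.
\]

\medskip\noindent{\it Step 2. Spread the gauge over two towers.}
The arcs $T^j[0,t)$ for $0\le j<q'$ and $T^j[t,t+t')$ for $0\le j<q$ partition $\T$. Indeed, their union is forward invariant, and their total length is $1$. For $x$ in the base of a tower and $j$ below its height, put
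\[
B_1(T^jx)=B_0(x)A_j(x)^{-1}.
\]
By \eqref{eq:pair}, $A^{B_1}=I$ outside the arc $U=T^{q'-1}[0,t)=[a,b)$, while $A^{B_1}(a+x)=M(x)$ for $0\le x<t$. We have $a=T^qb$. By \eqref{eq:cf}, the points $T^jb$ with $0<j<q$ lie outside $\overline U$.

The jump $\iota(x)=B_1(x^+)B_1(x^-)^{-1}$ equals $I$ at all but finitely many points. Continuity of $A$ gives
\[
\iota(Tx)=A^{B_1}(x^+)\,\iota(x)\,A^{B_1}(x^-)^{-1}.
\]
Follow this relation forward along an orbit, starting far in the past. The jump remains $I$ unless the orbit reaches $b$. It then becomes $E^{-1}$ at $Tb$, keeps this value up to $a$, and returns to $I$ at $Ta$. Thus $\iota=E^{-1}$ at the $q$ points $Tb,\dots,T^qb$, and $\iota=I$ elsewhere.

Let $\nu:\R\to\Z$ be a step function that increases by one at each lift of these $q$ points. Then $B_2=E^\nu B_1$ is continuous, and it is $1$-periodic because $E^q=I$. This gauge is Lipschitz. For some $c>0$, the cocycle $D=A^{B_2}$ satisfies, almost everywhere,
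\[
Q_D\ge cI\quad\text{on }U,\qquad Q_D=0\quad\text{off }U.
\]

\medskip\noindent{\it Step 3. Make the inequality strict.}
Let $\tau(x)=\min\{j\ge0:T^jx\in U\}$, which is bounded. For a positive definite matrix $P$, set
\[
K_0(x)=-\sum_{0\le j<\tau(x)}D_j(x)^TD_j(x),\qquad K=K_0+P\,\mathbf 1_U.
\]
Off $U$ we have $D^T(K_0\circ T)D-K_0=I$, and hence $D^T(K\circ T)D-K\ge I$.

Let $\Phi$ solve $\Phi'=\eps\,\Phi JK$ with $\Phi(0)=I$. The map $(\eps,P)\mapsto\eps^{-1}\log\Phi(1)\in\mathfrak{sl}(2,\R)$ extends smoothly to $\eps=0$, where it equals
\[
J\Bigl(\int_\T K_0\,dx+tP\Bigr).
\]
This vanishes at the positive definite matrix $P_0=-t^{-1}\int_\T K_0\,dx$, and its derivative in $P$ is invertible. By the implicit function theorem, for small $\eps>0$ there is $P$ near $P_0$ with $\Phi(1)=I$. Then $\Phi$ is a $1$-periodic Lipschitz gauge, and \eqref{eq:gauge} gives
\[
\Phi^TQ_{D^\Phi}\Phi=Q_D+\eps\bigl(D^T(K\circ T)D-K\bigr).
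\]
The right side is at least $\eps I$ off $U$, and at least $(c-O(\eps))I$ on $U$. Lemma~\ref{lem:smoothing}, applied to $A$ and the gauge $\Phi B_2$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:main}]
The implication $(3)\Rightarrow(2)$ is immediate, $(2)\Rightarrow(1)$ is Proposition~\ref{prop:bound}, and $(1)\Rightarrow(2)$ was proved in Section~\ref{sec:glue}. For $k\ge2$, Proposition~\ref{prop:smooth} gives $(2)\Rightarrow(3)$. For $k=1$ and $d>0$, Propositions~\ref{prop:renorm} and~\ref{prop:return} give $(1)\Rightarrow(3)$. The case $d<0$ reduces to this one by passing to $(-\alpha,A(-\cdot))$. As explained in the introduction, Theorem~\ref{thm:one} is the case $k=1$.
\end{proof}

\end{document}
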